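\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\newenvironment{proof}
      {\medskip\noindent{\bf Proof.}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\TT}{{\cal T}}

\title{Restricted partition functions of subpolynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p(n,A,M)$ be the number of partitions of $n$ whose parts belong to $A$ and whose multiplicities belong to $M$. It is shown that if $\gcd(A)=1$ and $A$ grows regularly and faster than exponentially, then there is an infinite set $M$ with $1\le p(n,A,M)\le n^{o(1)}$ for all large $n$. This is best possible for the class of sequences considered. It applies to $\{k!\}$ and $\{k^k\}$, the two cases raised by Ljuji\'c and Nathanson, for which the best known bound was $n^{2+o(1)}$. We also determine exactly which sequences growing at least as fast as $k^{\Omega(k)}$ admit an infinite $M$ for which $p$ is eventually positive and has polynomial growth.
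\end{abstract}

\section{Introduction}

Let $A=\{a_1<a_2<\cdots\}$ and $M$ be sets of positive integers, and let $p(n,A,M)$ count the expressions
$$
n=\sum_k m_k a_k,\qquad m_k\in M\cup\{0\}.
$$
Write $A(x)$ for the number of elements of $A$ not exceeding $x$. Call an infinite set $M$ {\em economical} for $A$ if there is a constant $c$ so that $0<p(n,A,M)\le n^c$ for all large $n$.

Canfield and Wilf \cite{CW} asked whether any infinite set $A$ has an economical $M$. Ljuji\'c and Nathanson \cite{LN} noted that there is none if $A(x)\ge\delta\log x$ for some $\delta>0$ and all large $x$, and asked about the sets $\{k!\}$ and $\{k^k\}$. Alon \cite{Al} answered all these questions. He constructed special sets of powers of two for which $p(n,A,M)=1$ for every $n$, and he obtained $0<p(n,A,M)<n^{8+o(1)}$ whenever $1\in A$ and $A(x)\sim\log x/\log\log x$. Dai and Chen \cite{DC} lowered the exponent for $\{k!\}$ and $\{k^k\}$ to $2+o(1)$, and found economical sets when $1\in A$ and $a_{k+1}/a_k$ lies between two positive powers of $k$. Recently Ding \cite{Di} obtained further examples among the sets of powers of two. These results leave two basic problems open.
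\vspace{0.3cm}

\noindent
{\bf Question 1.}\, Which infinite sets $A$ have an economical $M$?
\vspace{0.3cm}

\noindent
{\bf Question 2.}\, When such an $M$ exists, how small can $p(n,A,M)$ be made?
\vspace{0.3cm}

Our first result is the simpler one. It answers Question 1 for all sequences that grow at least as fast as $k^{\Omega(k)}$.

\begin{theo}
\label{t11}
Suppose that $\gcd(A)=1$ and that $a_k\ge k^{\delta k}$ for some $\delta>0$ and all large $k$. Then $A$ has an economical $M$ if and only if there is a constant $C$ so that
\begin{equation}
\label{e11}
\frac{\log a_k}{k}\le C\,\frac{\log a_l}{l}\qquad\mbox{for all }k\le l.
\end{equation}
\end{theo}

Condition (\ref{e11}) is necessary for every infinite $A$, and Proposition \ref{p21} shows that the growth assumption cannot be relaxed in the converse. A concluding remark in \cite{Al} suggests that this growth assumption and $\gcd(A)=1$ already suffice, but (\ref{e11}) does not follow from them. For example, let $a_k\ge k^k$ throughout, but infinitely often jump to $a_k=2^{k^2}$ and then continue with consecutive integers for as long as $a_l\ge l^l$.

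The main result is that for regularly growing sequences the answer to Question 2 has exponent zero.

\begin{theo}
\label{t12}
Suppose that $\gcd(A)=1$ and that
$$
\log(a_{k+1}/a_k)=(1+o(1))g_k,
$$
where $g_k$ is a positive nondecreasing sequence tending to infinity. Assume also that either $g_k/\log k\to\infty$ or $g_{k^2}=O(g_k)$. Then there is an infinite set $M$ so that
$$
1\le p(n,A,M)\le n^{o(1)}
$$
for all large $n$. If $1\in A$, the lower bound holds for all $n\ge1$.
\end{theo}

The alternative in the hypothesis only excludes wild oscillation. It holds, for instance, whenever $g_k/\log k$ is eventually monotone. The theorem thus covers $\{k!\}$, $\{k^k\}$, the primorials, $\{1\}\cup\{2^{k^2}\}$ and $\{1\}\cup\{2^{2^k}\}$, as well as sequences whose ratios tend to infinity arbitrarily slowly. If $g_k$ is bounded, then by the observation in \cite{LN} no $M$ is economical. So for regular sequences there is a dichotomy: either polynomial growth is impossible, or subpolynomial growth is possible. The bound $n^{o(1)}$ cannot be replaced by any fixed subpolynomial function, and the assumption on the ratios cannot be replaced by an asymptotic formula for $A(x)$.

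The proof starts from Alon's perfect example. There $M$ consists of the numbers with binary digits in a prescribed set of positions, and the translates of this set by the numbers $\log a_k$ tile all positions. Ding \cite{Di} replaced the tiling by a covering, at the cost of a power of $n$. For a sequence like $\{k^k\}$ we only arrange a tiling on average, which has both holes and overlaps. We fill the holes by letting each group of digits float over a range of positions. We separate the overlapping groups by attaching random lower order digits to each value of a group. The analysis of the second step uses a variant of the disjointness argument of Erd\H{o}s and Tetali \cite{ETe}.

Section 2 contains the proof of Theorem \ref{t11}. The random set used for Theorem \ref{t12} is defined in Section 3 and analyzed in Section 4. Section 5 proves the two sharpness statements above and mentions what remains open.

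Logarithms are to base $2$, and implied constants may depend on $A$. We write $s_k=\log a_k$ and $\alpha(u)=A(2^u)$.

\section{The proof of Theorem \ref{t11}}

Let $\mu(x)$ be the number of elements of $M\cup\{0\}$ not exceeding $x$.

\begin{proof}
{\em Necessity.} A partition of an integer $n\le x$ uses only parts and multiplicities that are at most $x$. Hence, if all large integers are represented, then for large $x$
\begin{equation}
\label{e21}
\mu(x)^{A(x)}\ge x/2.
\end{equation}
On the other hand, every choice of multiplicities at most $x$ for the parts at most $x$ gives a sum at most $x^3$. If $p$ has polynomial growth, it follows that
\begin{equation}
\label{e22}
\mu(x)^{A(x)}\le x^{O(1)}.
\end{equation}
Taking $x=a_k$, we see that for large $k$ the ratio $s_k/k$ is within a constant factor of the nondecreasing sequence $\log\mu(a_k)$. This gives (\ref{e11}).

\medskip
\noindent
{\em Sufficiency.} Assume (\ref{e11}) with $C\ge1$, and for large $u$ put $H(u)=\lceil Cu/\alpha(u)\rceil$. Then
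\begin{equation}
\label{e23}
s_k\le kH(u)\ \mbox{ for }k\le\alpha(u),\qquad
H(u')=O(H(u))\ \mbox{ for }u'\le u,\qquad
\log u=O(H(u)).
\end{equation}
The first statement is immediate from (\ref{e11}), and the third follows from $a_k\ge k^{\delta k}$. The second is clear if $\alpha(u')=\alpha(u)$. Otherwise, with $k=\alpha(u')$, we have $u'/k<s_{k+1}/k\le2H(u)$.

Let $u$ be a large power of two, and write $K=\alpha(u)$ and $H=H(u)$. Let $X_u$ consist of the integers $x2^e$ with $0\le x<2^{10H}$ and $0\le e\le8u$, and define
$$
M_u=\{2^u+r+y:\ 0\le r<a_1,\ y\in X_u\cup a_1X_u\}.
$$
We claim that every $n\in[2^{4u},2^{8u}]$ has a partition with multiplicities in $M_u$.

Since $\gcd(a_1,\ldots,a_K)=1$, we can choose $0\le r_k<a_1$ so that
$$
n-\sum_{k\le K}(2^u+r_k)a_k=a_1R
$$
for an integer $R$. Here $0\le R\le2^{8u}\le2^{9KH}$. For $k=K,K-1,\ldots,2$, subtract from $R$ the largest number $x_ka_k\le R$ with $x_k\in X_u$. This replaces $R$ by a nonnegative number smaller than $\max(a_k,2^{1-10H}R)$. By (\ref{e23}), if $R\le2^{9kH}$ before step $k$, then $R\le2^{9(k-1)H}$ after it. The final remainder $x_1$ is therefore at most $2^{9H}$ and belongs to $X_u$. The multiplicities $m_1=2^u+r_1+x_1$ and $m_k=2^u+r_k+a_1x_k$, for $2\le k\le K$, prove the claim.

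Let $M$ be the union of the sets $M_u$ over all large powers of two $u$. By the claim, every large integer is represented. The elements of $M_u$ are at least $2^u$, and $|M_u|\le2a_1(8u+1)2^{10H(u)}$. Thus (\ref{e23}) gives $\mu(2^v)\le2^{O(H(v))}$. With $v=\log n$ we get $p(n,A,M)\le\mu(n)^{\alpha(v)}=n^{O(1)}$.
\end{proof}

\begin{prop}
\label{p21}
For every sequence $\delta_k\to0$ there is a set $A$ that contains $1$, satisfies (\ref{e11}) and $a_k\ge k^{\delta_kk}$ for all large $k$, and has no economical $M$.
\end{prop}

\begin{proof}
Choose nondecreasing positive integers $c_j\to\infty$ with $c_j=o(j)$ and $c_j/j\ge\delta_k$ for $2^{j-1}<k\le2^j$. Put $a_1=1$, and $a_k=2^{2^jc_j}+k$ for $2^{j-1}<k\le2^j$. In this range $c_j\le s_k/k\le2c_j+1$, so the two stated conditions hold.

Suppose that $M$ is economical, and let $x=a_{2^j}$. By (\ref{e22}), $\mu(x)=2^{o(j)}$. The products $ma$ with $m\in M$, $a\in A$ and $m,a\le x$ lie in at most $(j+1)\mu(x)$ intervals of the form $[y,2y]$. A represented integer $n\le x$ is a sum of at most $2^j$ such products, so it lies in one of the corresponding intervals $[y,2^{j+1}y]$. These intervals contain only $2^{o(j)}$ powers of two in total. But there are at least $2^j$ powers of two up to $x$, a contradiction.
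\end{proof}

\section{The probabilistic construction}

In this section and the next, $A$ satisfies the assumptions of Theorem \ref{t12}. The set $M\cup\{0\}$ will be a sumset $B_0+B_1+B_2+\cdots$ of finite sets. For $j\ge1$, the set $B_j$ will have roughly $2^{\ell_j}$ elements, of size roughly $2^{v_j}$. A summand $ba_k$ with $b\in B_j$ then supplies about $\ell_j$ binary digits near position $v_j+s_k$. We first choose the numbers $v_j$ and $\ell_j$ so that these digits fill all positions about once on average.

\subsection{Positions and weights}

Put $\beta(t)=1/g_k$ for $s_k\le t<s_{k+1}$, and $\beta(t)=1/g_1$ for $0\le t<s_1$. Let $F(u)=\int_0^u\beta(t)\,dt$ for $u\ge0$, and $F(u)=0$ for $u<0$. The function $F$ is concave on $[0,\infty)$, and $F(s_{k+1})-F(s_k)\to1$. Consequently, for every $\epsilon>0$ there is a $C_\epsilon$ so that for all real $x<y$
\begin{equation}
\label{e31}
\Big|\,|\{k:x\le s_k<y\}|-\big(F(y)-F(x)\big)\Big|\le\epsilon\big(F(y)-F(x)\big)+C_\epsilon.
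\end{equation}
In particular $\alpha(u)\sim F(u)$. Define $h(u)=u/F(u)$. This function is nondecreasing and tends to infinity, and
$$
h(u)=o(u),\qquad h(2u)\le2h(u),\qquad\beta(u)\le1/h(u).
$$

The alternative in the hypothesis of Theorem \ref{t12} is used only through the estimate
\begin{equation}
\label{e32}
\log h(u^3)=o(h(u)).
\end{equation}
To check it, let $k=\alpha(u)$, and suppose first that $g_k/\log k\to\infty$. If $k\le\sqrt u$ then $h(u)=\Omega(\sqrt u)$. If $k>\sqrt u$, use $u\ge s_k=\Omega(kg_{\lfloor k/2\rfloor})$. In both cases $h(u)/\log u\to\infty$, which implies (\ref{e32}). Suppose next that $g_{k^2}=O(g_k)$. Then $g_k\le(\log k)^{O(1)}$ and $s_k=\Theta(kg_k)$. Hence $h(u)=\Theta(g_k)$ and $\alpha(u^3)\le k^4$ for large $u$, so that $h(u^3)=O(h(u))$.

For large $u$ define
$$
\ell(u)=\Big\lceil\min\Big(\log^2u,\ \sqrt{h(u^{1/3})\log h(u)}\Big)\Big\rceil.
$$
By (\ref{e32}),
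\begin{equation}
\label{e33}
\log h(u)=o(\ell(u)),\qquad\ell(u)=o(h(u^{1/3})),\qquad\ell(u)=O(\log^2u).
\end{equation}

Given a list of integers $v_1\le v_2\le\cdots$, write $\ell_j=\ell(v_j)$ and $\nu(u)=\sum_{v_j\le u}\ell_j$. A {\em term} is a pair $(j,k)$ of positive integers. Its {\em position} is $v_j+s_k$ and its {\em weight} is $\ell_j$.

\begin{lemma}
\label{l31}
For every sufficiently large integer $t_0$ there is a list $t_0=v_1\le v_2\le\cdots$, tending to infinity, with the following properties.

\noindent
(i) The terms with position at most $u$ have total weight at most $(1+o(1))u$, and $\nu(u)=O(h(u))$.

\noindent
(ii) For every $\epsilon>0$ there is a $C$ so that, for all $u\ge t_0$ and $0\le w\le u$, the terms with positions in $[u,u+w)$ have total weight at least $(1-\epsilon)w-Ch(u)$.
\end{lemma}

\begin{proof}
Let $t_{i+1}=t_i+\lceil h(t_i)\rceil$, and note that $t_{i+1}\sim t_i$. We build the list greedily, keeping track of
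$$
\Phi(u)=\sum_j\ell_jF(u-v_j).
$$
At step $i=0,1,2,\ldots$, append to the list the least number of copies of $t_i$, possibly none, for which
\begin{equation}
\label{e34}
\Phi(t_{i+1})-\Phi(t_i)\ge t_{i+1}-t_i.
\end{equation}
Later steps do not change $\Phi$ on $[0,t_{i+1}]$. The list is infinite, because $F(u)=o(u)$.

Let $\tau_1<\tau_2<\cdots$ be the distinct members of the list. Let $u$ be one of the numbers $t_i$, and for $\tau_r<u$ put $\Delta_r=\min(\tau_{r+1},u)-\tau_r$. Then $\Delta_r\ge\lceil h(\tau_r)\rceil$. On $[\tau_r,\tau_{r+1}]$ the function
$$
x\mapsto\Phi(x)-\ell(\tau_r)F(x-\tau_r)
$$
is concave. Its mean slope on $[\tau_r,\tau_r+\lceil h(\tau_r)\rceil]$ is less than $1$, since the last copy of $\tau_r$ was needed. By concavity the same holds on $[\tau_r,\tau_r+\Delta_r]$. Summing over $r$,
\begin{equation}
\label{e35}
\Phi(u)\le u+\sum_{\tau_r<u}\ell(\tau_r)F(\Delta_r).
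\end{equation}
Since $F(\Delta_r)=O(\Delta_r)$, this gives the crude bound $\Phi(u)=O(u\log^2u)$, which extends to all large $u$ by monotonicity. Therefore
$$
\nu(u)\le\Phi(2u)/F(u)=O(h(u)\log^2u).
$$

We now show that the sum in (\ref{e35}) is $o(u)$. If $\Delta_r\ge\tau_r^{1/3}$, then the $r$-th summand is at most $\Delta_r\,\ell(\tau_r)/h(\tau_r^{1/3})$. By (\ref{e33}), these summands contribute $o(u)$. If there are other indices $r$, let $\tau$ be the largest $\tau_r$ among them. Each of these indices satisfies $h(\tau_r)\le\Delta_r<u^{1/3}$, so together they contribute at most
$$
\nu(\tau)F(u^{1/3})=O(u^{2/3}\log^2u).
$$
Thus $\Phi(u)\le(1+o(1))u$ for all large $u$, and $\nu(u)\le\Phi(2u)/F(u)=O(h(u))$.

Finally, apply (\ref{e31}) to $[x-v_j,y-v_j)$, multiply by $\ell_j$ and sum over all $j$ with $v_j<y$. The total weight of the terms with positions in $[x,y)$ differs from $\Phi(y)-\Phi(x)$ by at most $\epsilon(\Phi(y)-\Phi(x))+C_\epsilon\nu(y)$. This gives (i). It also gives (ii), since (\ref{e34}) implies $\Phi(u+w)-\Phi(u)\ge w-O(h(u))$ for $w\le u$.
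\end{proof}

With each $j$ we associate two further lengths. The digits supplied by $B_j$ will be allowed to float over $W_j$ positions, and will be recovered by looking $D_j$ positions down. Put
$$
\omega_j=\min\big(h(v_j),F(v_j)\big)^{1/3},\qquad
W_j=\lceil\omega_jh(v_j)\rceil,\qquad
D_j=\lceil\omega_j^2h(v_j)\rceil.
$$
Since $\omega_j\to\infty$ and $v_j=h(v_j)F(v_j)$, as $j\to\infty$ we have
\begin{equation}
\label{e36}
h(v_j)=o(W_j),\qquad W_j=o(D_j),\qquad D_j=o(v_j),\qquad\log D_j=o(\ell_j).
\end{equation}
All these quantities depend only on $v_j$. We fix $t_0$ so large that $D_j\le v_j$ and $W_j+2\ell_j+1\le v_j/2$ for every $j$.

\begin{lemma}
\label{l32}
There are consecutive intervals $[u_i,u_{i+1})$, $i\ge0$, with nondecreasing lengths $w_i\ge1$, numbers $0\le\delta_i\le1$ tending to $0$, and sets of terms $\TT_i$ with positions in $[u_i,u_{i+1})$, so that:

\noindent
(i) $h(u_i)=o(w_i)$ and $w_i=o(u_i)$;

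\noindent
(ii) the total weight of $\TT_i$ is at least $w_i/(1+\delta_i)$;

\noindent
(iii) $W_j\ge3w_i$ for every $(j,k)\in\TT_i$.
\end{lemma}

\begin{proof}
Fix a large integer $q$. By Lemma \ref{l31} there is a constant $C_q\ge q$ so that, for large $u$ and $w=C_qh(u)$, the terms with positions in $[u,u+w)$ have total weight at least $(1-2/q)w$. We may take $C_q$ nondecreasing in $q$.

Discard the terms with $h(v_j)<h(u)/q$. By Lemma \ref{l31}(i), the numbers $\ell_j$ of the indices concerned add up to $O(h(u)/q)$. Each such index has $v_j<u/2$, so by (\ref{e31}) it occurs in at most
$$
2w\beta(u/2)+O(1)=O(w/h(u))
$$
of these terms. The discarded weight is therefore $O(w/q)$, with an implied constant independent of $q$. The remaining terms satisfy $W_j\ge\omega_jh(u)/q$, and for them $\omega_j\to\infty$ uniformly as $u\to\infty$. Hence there is a threshold $U_q$ so that for $u\ge U_q$ all the above estimates hold, $w\le u/q$, and all remaining terms have $W_j\ge3w$.

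Take the thresholds increasing to infinity, and start from $u_0=U_{q_0}$ with $q_0$ large. Given $u_i$, let $q$ be the largest integer with $U_q\le u_i$, and put $w_i=C_qh(u_i)$. Let $\TT_i$ be the set of remaining terms for this $q$ and $u=u_i$.
\end{proof}

\subsection{The random set}

Put
$$
\eta_j=\max\{\delta_i:u_{i+1}>v_j\},\qquad\lambda_j=\lceil(1+\eta_j)\ell_j\rceil+1.
$$
Then $\eta_j\to0$ and $\lambda_j\le2\ell_j+1$. By Lemma \ref{l32}(ii),
\begin{equation}
\label{e37}
\sum_{(j,k)\in\TT_i}(\lambda_j-1)\ge w_i\qquad\mbox{for all }i.
\end{equation}

For $j\ge1$ and each integer $e$ with $v_j-W_j\le e<v_j$, split $[2^e,2^{e+1})$ into $2^{\lambda_j}$ equal intervals, called {\em cells}. Each of them contains $2^{e-\lambda_j}\ge1$ integers. Pick one integer uniformly at random from each cell, all choices for all $j$ being independent. Let $B_j$ consist of $0$ and the chosen integers. Its size $1+W_j2^{\lambda_j}$ is not random, and by (\ref{e36})
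\begin{equation}
\label{e38}
\log|B_j|=(1+o(1))\ell_j.
\end{equation}

Since $\gcd(A)=1$, there is an $n_0$ so that every integer $n\ge n_0$ is a nonnegative integer combination of elements of $A$. If $1\in A$, take $n_0=0$. Let $B_0$ be the set of integers in $[0,n_0+2^{u_0}]$.

Finally, let $M$ be the set of all positive integers of the form $b_0+b_1+b_2+\cdots$, where $b_j\in B_j$ and only finitely many $b_j$ are nonzero. This set is infinite.

\section{The proof of Theorem \ref{t12}}

By an {\em array} for $n$ we mean a choice of $b_{jk}\in B_j$, for $j\ge0$ and $k\ge1$, with
$$
\sum_{j,k}b_{jk}a_k=n.
$$
Every array gives a partition counted by $p(n,A,M)$, with $m_k=\sum_jb_{jk}$, and every such partition arises in this way. It thus suffices to show that each $n\ge n_0$ has an array, and that almost surely the number of arrays is at most $n^{o(1)}$.

\subsection{Every large integer is represented}

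This part holds for every outcome of the random choices.

\begin{lemma}
\label{l41}
Every integer $n\ge n_0$ has an array.
\end{lemma}

\begin{proof}
If $2^{v_j-W_j+1}\le y<2^{v_j}$, then the element $b\in B_j$ chosen from the cell preceding that of $y$ satisfies
\begin{equation}
\label{e41}
0\le y-b\le2^{1-\lambda_j}y.
\end{equation}

Let $i\ge1$ and $0\le R<2^{u_i}$. We show that the terms of $\TT_i$ can reduce $R$ to a nonnegative number below $2^{u_{i-1}}$. As long as $R\ge2^{u_{i-1}}$, take an unused term $(j,k)\in\TT_i$ and put $y=R/a_k$. Since $u_i\le v_j+s_k<u_{i+1}$, we have
$$
v_j>\log y>v_j-w_{i-1}-w_i\ge v_j-W_j+1.
$$
By (\ref{e41}) there is a $b_{jk}\in B_j$ with $0\le R-b_{jk}a_k\le2^{1-\lambda_j}R$. Replace $R$ by this difference. If all of $\TT_i$ is used, then by (\ref{e37}) the remainder is less than $2^{u_i-w_i}\le2^{u_{i-1}}$.

Start with $R=n-n_0$, choose $i$ with $R<2^{u_i}$, and apply this with the disjoint sets $\TT_i,\TT_{i-1},\ldots,\TT_1$ in turn. We end with $0\le R<2^{u_0}$. The number $n_0+R$ is a nonnegative integer combination of elements of $A$, and its coefficients necessarily lie in $B_0$. These serve as the entries $b_{0k}$, and all other entries are $0$.
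\end{proof}

\subsection{Subpolynomial growth}

The next lemma says that if a few terms carry less information than the number of digits to which their sum is known, then the largest of them is almost determined. It is important that this holds for all coefficients simultaneously. Indeed, when $g_k$ grows slowly, the same set $B_j$ is used at far too many positions for a union bound over the positions.

\begin{lemma}
\label{l42}
Almost surely, the following holds for all sufficiently large $j$, with $D=D_j$. Let $T\le D$, and let $j_1,\ldots,j_T$ be indices in $[1,D]$, not necessarily distinct, with $j_1=j$ and
\begin{equation}
\label{e42}
\sum_{t=1}^T\log|B_{j_t}|\le D-2W_j.
\end{equation}
Let $\gamma_1=2^D$, and let $\gamma_2,\ldots,\gamma_T\in[0,2^D]$ and $x$ be real numbers. Then, among the solutions $(b_1,\ldots,b_T)\in B_{j_1}\times\cdots\times B_{j_T}$ of
\begin{equation}
\label{e43}
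\Big|\sum_{t=1}^T\gamma_t2^{-v_{j_t}}b_t-x\Big|\le D,
\end{equation}
the coordinate $b_1$ takes at most $4D^3$ values.
\end{lemma}

\begin{proof}
Since $0\le2^{-v_{j_t}}b_t<1$, we may round $x$ and the $\gamma_t$ to integers if we replace the right side of (\ref{e43}) by $3D$. There are no solutions unless $|x|\le D2^D+3D$. So for large $j$ there are at most $2^{2D^2}$ choices of $T$, the indices, the coefficients and $x$. Fix one of them.

A {\em pattern} specifies, for each $t$, either the value $b_t=0$ or the cell of $B_{j_t}$ from which $b_t$ is taken. By (\ref{e42}) there are at most $2^{D-2W_j}$ patterns. Consider a pattern with $b_1\ne0$, and condition on all random choices except the one in the cell of $b_1$. This cell may occur several times in the pattern, but all coefficients are nonnegative, so the total coefficient of $b_1$ is at least $2^{D-v_j}$. The inequality therefore confines $b_1$ to an interval of length at most $6D2^{v_j-D}$. As $v_j\ge D$, this interval contains at most $7D2^{v_j-D}$ integers, whereas the cell contains at least $2^{v_j-W_j-\lambda_j}$ integers. Hence the conditional probability that the pattern gives a solution is at most
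$$
\pi=7D\,2^{W_j+\lambda_j-D}.
$$
By (\ref{e33}) and (\ref{e36}), both $\lambda_j$ and $\log D$ are $o(W_j)$. Thus $2^{D-2W_j}\pi\le1/2$ for large $j$.

Call a sequence of patterns {\em fresh} if each of them has $b_1\ne0$ and takes $b_1$ from a cell of $B_j$ that occurs in no earlier pattern of the sequence. Given a fresh sequence of length $r$, first expose all random choices outside these $r$ cells, and then expose the $r$ cells in order. Whether a pattern gives a solution is decided once its own cell is exposed. So all $r$ patterns give solutions with probability at most $\pi^r$. It follows that the probability that some fresh sequence of length $r$ consists of solutions is at most $(2^{D-2W_j}\pi)^r\le2^{-r}$.

Take $r=3D^2$. The probability that such a sequence exists for at least one choice of the parameters is at most $2^{-D_j^2}$. These probabilities are summable, since $j\le\nu(v_j)=O(D_j)$. By the Borel--Cantelli lemma, almost surely no such sequence exists for any large $j$.

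In that case take a maximal fresh sequence of solutions. It uses at most $rT\le3D^3$ cells. By maximality, every solution has either $b_1=0$ or $b_1$ in one of these cells.
\end{proof}

\begin{lemma}
\label{l43}
Suppose that the sets $B_j$ satisfy the conclusion of Lemma \ref{l42}. Then for every fixed $0<\epsilon<1/2$, the number of arrays for $n$ is at most $n^{3\epsilon+o(1)}$.
\end{lemma}

\begin{proof}
Put $u=\log n$. Define the {\em size} of a term $(j,k)$ to be $\log|B_j|$, and note that it is at least $1$.

There are at most $|B_0|^{\alpha(u)}=n^{o(1)}$ choices for the entries $b_{0k}$. For $j\ge1$, call the term $(j,k)$ {\em active} if $v_j-W_j+s_k\le u$. The entries of all other terms must vanish. An active term has $v_j\le2u$, so by (\ref{e36}) its position is at most $(1+o(1))u$. Any fixed $j$ occurs in only $o(u)$ active terms. Hence, by (\ref{e38}) and Lemma \ref{l31}(i),
\begin{equation}
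\label{e44}
\mbox{the active terms have total size at most }(1+o(1))u.
\end{equation}

By (\ref{e37}), the total size of $\TT_i$ is at least $w_i$. Each of its terms has size $O(\nu(u_{i+1}))=O(h(u_i))=o(w_i)$. So for all $i\ge i_0$, where $i_0=i_0(\epsilon)$ is large, there is a subset $\TT_i'\subset\TT_i$ whose total size lies between $(1-2\epsilon)w_i$ and $(1-\epsilon)w_i$. Call a term {\em selected} if it belongs to $\TT_i'$ for some $i\ge i_0$ with $u_{i+1}\le u$. The selected terms are active, and their total size is between $(1-2\epsilon-o(1))u$ and $u$. By (\ref{e44}), there are at most $n^{2\epsilon+o(1)}$ choices for all the entries that are not selected. Fix such a choice.

We now reveal the selected entries one at a time, in decreasing order of position, with ties broken arbitrarily. Suppose the next term is $(j,k)\in\TT_i'$, at position $\theta$, and put $D=D_j$. Since $W_j\ge3w_i$, the index $j$ is large if $i_0$ is large. The sum of $b_{j'k'}a_{k'}$ over the selected terms not yet revealed is known, because the sum of the whole array is $n$. Call such a term {\em near} if its position exceeds $\theta-D$, and {\em far} otherwise.

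The near terms lie in intervals $[u_{i'},u_{i'+1})$, with $i'\le i$, whose total length is at most $D+2w_i$. As $w_i\le W_j=o(D)$, their total size is at most
$$
(1-\epsilon)(D+2w_i)\le D-2W_j.
$$
In particular there are at most $D$ near terms. Each of them has $j'\le\nu(\theta)=o(w_i)$, so $j'\le D$.

Each interval $[u_{i'},u_{i'+1})$ with $i'\le i$ has length at least $1$ and contains at most $w_i$ selected terms. A term at position $\theta'$ contributes less than $2^{\theta'}$ to the sum. Hence the far terms contribute in total at most
$$
w_i2^{\theta-D}\Big(1+1+\frac12+\frac14+\cdots\Big)=3w_i2^{\theta-D}\le D2^{\theta-D}.
$$

Divide the known sum by $2^{\theta-D}$. The near entries then satisfy an inequality of the form (\ref{e43}), in which a term at position $\theta'$ has coefficient $\gamma=2^{\theta'-\theta+D}\le2^D$, and the term $(j,k)$ has $\gamma=2^D$. By Lemma \ref{l42}, there are at most $4D^3$ possible values of $b_{jk}$. By (\ref{e36}) and (\ref{e38}), $4D^3\le|B_j|^\epsilon$ if $i_0$ is large enough.

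Multiplying over all selected terms, whose total size is at most $u$, we get at most $n^\epsilon$ ways to complete the array. This proves the lemma.
\end{proof}

Fix any outcome satisfying Lemma \ref{l42}. Lemma \ref{l41} gives the lower bound in Theorem \ref{t12}, and Lemma \ref{l43}, applied with arbitrarily small $\epsilon$, gives the upper bound. This completes the proof.

\section{Concluding Remarks}

\begin{itemize}
\item
Theorem \ref{t12} is best possible in the following sense. For every function $\epsilon(n)\to0$ there is a set $A$ satisfying its assumptions so that every $M$ representing all large integers has $p(n,A,M)>n^{\epsilon(n)}$ infinitely often.

To see this, take a rapidly increasing sequence $1=k_2<k_3<\cdots$ and $a_1=1$. For $G\ge1$, let $a_{k+1}/a_k$ equal $2^{G+1}$ for $k_{2G}\le k<k_{2G+1}$ and $2^G$ for $k_{2G+1}\le k<k_{2G+2}$. Let $G$ be large, $k=k_{2G+1}$ and $l=k_{2G+2}$. By (\ref{e21}), $\log\mu(a_k)\ge G+2/3$. The first $l$ parts, with multiplicities at most $a_k$, therefore give at least $2^{(G+2/3)l}$ partitions of nonnegative integers not exceeding $2a_ka_l\le2^{(G+1/3)l}$. Hence some $n$ in this range has $p(n,A,M)\ge2^{l/3-1}\ge n^{1/(4G)}$. Since $p(n,A,M)\le2^n$, we have $n\ge l/4$. If the $k_i$ grow fast enough, then $\epsilon(n)<1/(4G)$.

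\item
The assumption $A(x)\sim\log x/\log\log x$ of \cite{Al} does not suffice for any exponent below $1$. Put $k_i=\lceil2^{\sqrt i}\rceil$ for $i\ge0$, let $a_1=1$, and let $a_k=k_i^{k_i}+k$ for $k_{i-1}<k\le k_i$. Then $s_k\sim k\log k$, so the assumption holds. Suppose that $M$ represents all large integers, and let $K=k_i$ and $y=2^{K/i}$. By (\ref{e21}), $\mu(y)\ge K^{1-o(1)}$. So the first $K$ parts, with multiplicities at most $y$, give at least $K^{(1-o(1))K}$ partitions. The sum of such a partition is determined by $m_1$, by $\sum km_k$, and by the total multiplicity in each of the $i$ runs of consecutive parts. It thus takes only $2^{O(K)}$ values, all at most $K^{(1+o(1))K}$. Hence $p(n,A,M)\ge n^{1-o(1)}$ infinitely often.

\item
We have not decided whether Theorem \ref{t12} remains true without the alternative $g_k/\log k\to\infty$ or $g_{k^2}=O(g_k)$. The proof needs only the weaker condition (\ref{e32}). Question 1 also remains open for irregular sequences growing more slowly than $k^{\Omega(k)}$, where by Proposition \ref{p21} condition (\ref{e11}) is not enough.

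\item
The results here determine the optimal exponent for $\{k!\}$ and $\{k^k\}$, but they do not decide whether $p(n,A,M)$ can be eventually positive and bounded for either set. This is the analogue, for these two sequences, of the problem of Erd\H{o}s and Tur\'an \cite{ETu} on additive bases.
\end{itemize}

\end{document}
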